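# An elementary proof of the reconstruction formula for the X-ray transform with hyperbolic trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillarmou and Monard extended the Pestov–Uhlmann reconstruction formula to surfaces with strictly convex boundary, no conjugate points and hyperbolic trapped set. We derive their theorem from one inequality for Jacobi fields, by integration by parts in polar coordinates. No anisotropic Sobolev spaces, wavefront sets or thermodynamic formalism are needed.

## 1. Introduction

Let $(M,g)$ be a compact connected oriented surface with nonempty strictly convex boundary and inward unit normal $\nu$. The X-ray transform records the integrals of a function along the geodesics that cross $M$, and one wants to recover the function from these numbers.

Write $\varphi_t$ for the geodesic flow on the unit tangent bundle $SM$, $\gamma_z$ for the geodesic with initial data $z=(x,v)$, and $\ell(z)\in[0,\infty]$ for its exit time. Put $\partial_\mp SM=\{z\in\partial SM:\pm\langle v,\nu\rangle>0\}$. The transforms of a function $f$ and of a 1-form $a$ are
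$$I_0f(z)=\int_0^{\ell(z)}f(\gamma_z(t))\,dt,\qquad I_1a(z)=\int_0^{\ell(z)}a(\dot\gamma_z(t))\,dt,\qquad z\in\partial_-SM.$$

Pestov and Uhlmann [PU1] inverted $I_0$ on simple surfaces, up to a smoothing error. Guillarmou and Monard [GM] showed that the formula survives when the *trapped set* $K$, the union of the orbits that stay in $SM$ for all times, is hyperbolic.

The statement needs some more notation. Let $I_0^{\rm od}f$ be the extension of $I_0f$ to $\partial SM$ that is odd in $v$. The Hilbert transform $H$ multiplies the $k$-th Fourier mode in each fiber by $-i\,{\rm sign}(k)$, with ${\rm sign}(0)=0$. The scattering operator $\mathcal S_g$ carries functions from $\partial_-SM$ to $\partial_+SM$ along the flow. Adjoints of $I_0,I_1$ refer to $d\mu_\nu=|\langle v,\nu\rangle|\,d\mu_{\partial SM}$, where $\mu_{\partial SM}$ is the Riemannian measure of $\partial SM$.

**Theorem 1** ([GM, Theorem 1]). *Suppose that $g$ has no conjugate points and that $K$ is hyperbolic. There is an operator $W$ with kernel in $C^\infty(M\times M)$ such that, for every $f\in L^2(M)$,*
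$$f+W^2f=-\frac1{4\pi}*d\,I_1^*\,\mathcal S_g^{-1}\big(HI_0^{\rm od}f\big)\big|_{\partial_+SM}.\tag{1.1}$$

As in [GM], we work inside a slightly larger surface without conjugate points; see §2.1 and Remark 1.

The difficulty is to control the arbitrarily long geodesics that contribute to $W$. The proof in [GM] is the only one we know of, and it rests on three substantial results:

- the wavefront set of the resolvent of the flow, obtained with anisotropic Sobolev spaces [DG];
- the pseudodifferential nature of $I_0^*I_0$ [Gu];
- the negativity of the escape rate, obtained from thermodynamic formalism [BR, Yo, Gu].

We use none of them. We show that geodesic circles expand uniformly (Lemma 2.1). The Riccati equation then bounds every coefficient produced by integrating by parts in polar coordinates (Lemma 2.2). One integration by parts gives exponential escape (Lemma 2.3), and repeated ones give the smoothness of $W$ (Proposition 3.1). The rest is the algebra of [PU1], which we apply to smooth functions only.

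The same computations give a short proof of the second result of [GM], an explicit neighborhood of constant curvature in which (1.1) can be solved by a Neumann series. Our constant is different from theirs.

**Theorem 2** (cf. [GM, Theorem 2]). *Let $g_0$ be a metric on $M$ with curvature $-\kappa_0<0$ and strictly convex boundary. Let $\delta$ be the critical exponent of the associated Fuchsian group, and $s=\max(\delta,\frac12)$. Let $\lambda_1,\lambda_2\in(0,1]$ satisfy $\lambda_1\lambda_2>s$. If $g$ has strictly convex boundary, $\lambda_1^2g_0\le g\le\lambda_1^{-2}g_0$, and curvature $\kappa\le-\lambda_2^2\kappa_0$, then*
$$\|W\|_{L^2\to L^2}\le\frac{\mathcal J\,\|d\kappa\|_\infty}{3\lambda_1^2\lambda_2\,\kappa_0^{3/2}},\qquad \mathcal J=\int_0^\infty\frac{P_{-s}(\cosh t)\sinh t}{\sinh(\lambda_1\lambda_2t)}\,dt<\infty,$$
*where $P_{-s}$ is the Legendre function.*

Several ingredients are classical. Lemma 2.1 adapts Eberlein's compactness argument [Eb] and a Wronskian argument of Hopf and Green [Gr]. The mechanism of Lemma 2.2 is the one behind bounded distortion and regularity along unstable leaves; compare [LMM]. The weight in Lemma 2.3 comes from Carleman estimates [FI]. Our contribution is to show that these tools suffice.

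## 2. Preliminaries

### 2.1. Geometric setting

Let $X$ be the geodesic vector field, $V$ the generator of rotations in the fibers, and $X_\perp=[X,V]$. If $J$ is the rotation by $\pi/2$, then $-X_\perp$ is the horizontal lift of $Jv$. A *Jacobi field* will mean a solution of $\ddot j+\kappa(\gamma_z(t))j=0$. For such a field,
$$d\varphi_t\big(-j(0)X_\perp+\dot j(0)V\big)=-j(t)X_\perp+\dot j(t)V.\tag{2.1}$$

Hyperbolicity means that $T(SM)=\mathbb RX\oplus E_s\oplus E_u$ invariantly over $K$, with $E_s$ contracted at a uniform exponential rate in the future and $E_u$ in the past. We need only the following consequence: a vector over $K$ whose full orbit under $d\varphi_t$ is bounded lies in $\mathbb RX$.

Following [GM, §2.1], we fix a surface $M_e$ that contains $M$ in its interior and has no conjugate points. Its existence under the hypotheses of Theorem 1 is the statement of [Gu, Lemma 2.3].

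Let $\rho$ be the signed distance to $\partial M$, positive inside. Strict convexity says that $X^2\rho<0$ where $\rho=X\rho=0$. So for $\lambda$ large and $\rho_0$ small, $X^2e^{-\lambda\rho}\ge c>0$ over $\{|\rho|\le\rho_0\}$. We shrink $M_e$ to $M\cup\{-\rho_0\le\rho<0\}$. The uniform convexity of $e^{-\lambda\rho}$ along geodesics has three consequences.

- **(C1)** A geodesic visits the collar $U=\{0\le\rho<\rho_0\}$ at most twice, for a uniformly bounded total time.
- **(C2)** On $\partial_-SM$ we have $\ell\le C\langle v,\nu\rangle$ when $\langle v,\nu\rangle$ is small.
- **(C3)** A geodesic that leaves $M$ goes on to leave $M_e$ without returning. The surface $M'=M\cup\{-\rho_0/2\le\rho<0\}$ has the same trapped set as $M$ and satisfies the same assumptions.

We write $\mu$ for the Liouville measure and $dv$ for arc length on $S_xM$. The set of geodesic segments is
$$\mathcal D=\{(z,t):z\in SM,\ 0<t\le\ell(z)\}.$$
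The *reversal* $(z,t)\mapsto(-\varphi_tz,t)$, where $-(x,v)=(x,-v)$, preserves $\mathcal D$ and $d\mu\,dt$.

Functions on $M$ are also regarded as functions on $SM$. If $F\in C_c^\infty(SM^\circ)$, we set $F(\varphi_tz)=0$ for $t>\ell(z)$. By (C3) the result is smooth on $SM\times[0,\infty)$. This is why our integrations by parts produce no terms at $t=\ell(z)$.

### 2.2. The Hilbert transform

For $u$ on $SM$, put $u_0=\frac1{2\pi}\int_{S_xM}u\,dv$ and $\pi_{1*}u=\int_{S_xM}u\,v^\flat\,dv$. For $h$ on $M$ we have $X_\perp h=(*dh)(v)$, and by duality
$$(X_\perp u)_0=\tfrac1{2\pi}*d\,\pi_{1*}u.\tag{2.2}$$
We use the commutator identity of [PU2, Theorem 1.5], valid for smooth $u$ on any oriented surface:
$$HXu-XHu=X_\perp u_0+(X_\perp u)_0.\tag{2.3}$$
It can be checked mode by mode, since $X=\eta_++\eta_-$ and $X_\perp=-i(\eta_+-\eta_-)$, where $\eta_\pm$ shift the Fourier degree by $\pm1$.

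### 2.3. Jacobi fields and polar coordinates

Let $b(t)=b(z,t)$ be the Jacobi field with $b(0)=0$ and $\dot b(0)=1$. It is positive for $t>0$.

**Lemma 2.1.** *There are $C,c>0$ such that $b(s)\le Ce^{-c(t-s)}b(t)$ for all $(z,t)\in\mathcal D$ and $0\le s\le t$.*

*Proof.* We first prove the following claim. *Let a geodesic of $M$ be defined on a closed interval $\Lambda$ of positive length. A bounded Jacobi field $j$ on $\Lambda$ that vanishes at the finite endpoints of $\Lambda$ is zero.*

If $\Lambda$ is compact, this is the absence of conjugate points. If $\Lambda=\mathbb R$, then $\ddot j=-\kappa j$ is bounded, hence so is $\dot j$, and the claim follows from (2.1) and hyperbolicity.

If $\Lambda$ is a half-line and $j\ne0$, we may assume $\Lambda=[0,\infty)$ and $j=b$. Extend the geodesic slightly backwards in $M_e$. A Jacobi field $p$ that vanishes with positive slope at the new starting point is positive on $\Lambda$. Constancy of the Wronskian gives $(p/b)'=-p(0)/b^2$. Since $b$ is bounded, this forces $p/b\to-\infty$, a contradiction. The claim is proved.

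Now put $\bar b(t)=\max_{[0,t]}b$. We show that there is $T$ such that, for all $(z,t)\in\mathcal D$ and $s\in[0,t]$,
$$b(s)\ge\tfrac12\bar b(t)\quad\Longrightarrow\quad t-s<T\ \text{ and }\ \bar b(t)\le Tb(t).\tag{2.4}$$
Otherwise there are $(z_n,s_n,t_n)$ satisfying the premise, with $t_n-s_n\to\infty$ or $b(z_n,t_n)/\bar b(z_n,t_n)\to0$. The $t_n$ stay away from $0$, because $b$ increases on a fixed initial interval.

Consider the Jacobi fields $j_n=b(z_n,s_n+\cdot)/\bar b(z_n,t_n)$ on $[-s_n,t_n-s_n]$. They satisfy $|j_n|\le1$ and $j_n(0)\ge\frac12$. Thus $\ddot j_n$, and then $\dot j_n$, are uniformly bounded. Pass to a subsequence along which $\varphi_{s_n}z_n$, $j_n(0)$, $\dot j_n(0)$ and the endpoints of the intervals converge, the latter in $[-\infty,\infty]$. The limit is a nonzero bounded Jacobi field that vanishes at each finite endpoint, contrary to the claim.

By (2.4), $\bar b(t)\le Tb(t)$, and $\bar b(t-T)\le\frac12\bar b(t)$ when $t\ge T$. Iterating the second inequality proves the lemma. ∎

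**Remark 1.** The extension $M_e$ matters here only for rays that start on $\partial M$. The proof of [Gu, Lemma 2.3] itself takes that case from an argument of Klingenberg, and we do not see how to deduce it from the absence of conjugate points in $M$ alone. The safe reading of the hypothesis is therefore that there are no conjugate points in a neighborhood of $M$. This is automatic in negative curvature. It is also exactly the setting of [GM], where $W$ is constructed on $M_e$.

For fixed $x$, the map $(v,t)\mapsto\gamma_{(x,v)}(t)$ is a local diffeomorphism for $t>0$, and it pulls $g$ back to $dt^2+b^2dv^2$. Set
$$Y=b^{-1}V,\qquad r=\dot b/b,\qquad q=V(b^{-1}).$$
The frame $(\partial_t,Y)$ is sent to $(\dot\gamma,J\dot\gamma)$, and the transpose of $Y$ with respect to $dv$ is $-Y-q$. By (2.1),
$$\partial_t(F\circ\varphi_t)=(XF)\circ\varphi_t,\qquad Y(F\circ\varphi_t)=-(X_\perp F)\circ\varphi_t+r\,(VF)\circ\varphi_t.\tag{2.5}$$
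In the next lemma, functions are defined on the open set of $(z,t)$ with $t>0$ and $\gamma_z([0,t])\subset M_e^\circ$. This set contains $\mathcal D$.

**Lemma 2.2.** *There is an algebra $\mathcal A$ of smooth functions of $(z,t)$ such that:*

1. *$\mathcal A$ contains $r$, $q$, and the functions $F(z)$ and $F(\varphi_tz)$ for all $F\in C^\infty(SM_e)$;*
2. *each element of $\mathcal A$ is bounded on $\mathcal D\cap\{t\ge\epsilon\}$, for every $\epsilon>0$;*
3. *$\mathcal A$ is stable under $\partial_t$ and $Y$.*

*Proof.* For integers $k\ge1$, let $D_k=\partial_t+kr=b^{-k}\partial_tb^k$. Call an algebra *saturated* if it contains all $F(z)$ and $F(\varphi_tz)$, and contains a smooth function $u$ whenever it contains $D_ku$ for some $k\ge1$. Let $\mathcal A$ be the intersection of all saturated algebras.

(1) The Riccati equation $\dot r+r^2=-\kappa\circ\varphi_t$ and the identity $D_1Y=Y\partial_t$ give
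$$D_1b^{-1}=0,\qquad D_1r=-\kappa\circ\varphi_t,\qquad D_3(Yr)=(X_\perp\kappa)\circ\varphi_t,\qquad D_1q=-Yr.\tag{2.6}$$
The last equation is $V$ applied to the first. Hence $b^{-1},r,Yr,q\in\mathcal A$.

(2) The functions with this boundedness property form a saturated algebra. This follows from Lemma 2.1, the compactness of $\mathcal D\cap\{t=\epsilon\}$, and the formula
$$u(t)=\Big(\frac{b(\epsilon)}{b(t)}\Big)^ku(\epsilon)+\int_\epsilon^t\Big(\frac{b(s)}{b(t)}\Big)^kD_ku(s)\,ds.\tag{2.7}$$

(3) It suffices to show that the algebra $\mathcal A'=\{u\in\mathcal A:\partial_tu,Yu\in\mathcal A\}$ is saturated. It contains $F(z)$ because $YF=b^{-1}VF$, and it contains $F(\varphi_tz)$ by (2.5). If $D_ku=w\in\mathcal A'$, then $u\in\mathcal A$, and
$$\partial_tu=w-kru\in\mathcal A,\qquad D_{k+1}(Yu)=Yw-k(Yr)u\in\mathcal A.$$
Thus $Yu\in\mathcal A$, and $u\in\mathcal A'$. ∎

Let $Z$ be a vector field compactly supported in $M^\circ$. In polar coordinates it becomes
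$$\tilde Z=\alpha\,\partial_t+\beta\,Y,\qquad \alpha=\langle Z,v\rangle\circ\varphi_t,\quad\beta=\langle Z,Jv\rangle\circ\varphi_t,\tag{2.8}$$
with $\alpha,\beta\in\mathcal A$. Its divergence is $({\rm div}Z)\circ\varphi_t=\partial_t\alpha+r\alpha+Y\beta$.

### 2.4. Exit times and the X-ray transform

**Lemma 2.3.** *Let $m_x(t)$ be the measure of $\{v\in S_xM:\ell(x,v)\ge t\}$. Then $m_x(t)\le Ce^{-ct}$, with $C,c>0$ independent of $x\in M$.*

*Proof.* Let $C_0$ bound $|r|+|q|$ on $\mathcal D\cap\{t\ge1\}$. Choose a smooth $\phi\ge0$ on $M$ with no critical point outside the collar $U$. For instance, take a Morse function and move its finitely many critical points into $U$ by a diffeomorphism.

Let $Z$ be compactly supported in $M^\circ$ and equal to $e^{\lambda\phi}\nabla\phi$ near $M\setminus U$. For $\lambda$ large, on $M\setminus U$ we have
$${\rm div}Z-C_0|Z|=e^{\lambda\phi}\big(\lambda|\nabla\phi|^2+{\rm div}\nabla\phi-C_0|\nabla\phi|\big)\ge1.$$
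Hence ${\rm div}Z-C_0|Z|\ge1-C_1\mathbf 1_U$ on $M$, for some $C_1$.

Put $E(t)=\int_{S_xM}\alpha\,dv$, so that $|E(t)|\le\|Z\|_\infty m_x(t)$. For $t\ge1$, integration by parts in $v$ gives
$$E'(t)=\int_{S_xM}\big(({\rm div}Z)\circ\varphi_t-r\alpha+q\beta\big)\,dv\ \ge\ m_x(t)-C_1\int_{\{\ell\ge t\}}\mathbf 1_U(\gamma_{(x,v)}(t))\,dv.$$
Integrate over $[s,T]$ with $s\ge1$. Only directions with $\ell\ge s$ contribute, and by (C1) each spends a bounded time in $U$. Since $m_x$ is nonincreasing, letting $T\to\infty$ yields
$$G(s):=\int_s^\infty m_x(t)\,dt\le Cm_x(s),$$
with $C$ independent of $x$ and $s$. Thus $G'\le-G/C$ almost everywhere, and $G(1)\le2\pi C$. It follows that $m_x(s+1)\le G(s)\le2\pi Ce^{-(s-1)/C}$. ∎

In particular $\ell$ lies in $L^2(SM)$ and in $L^2(\partial SM)$, and almost every orbit enters and leaves $SM$. Define
$$RF(z)=\int_0^{\ell(z)}F(\varphi_tz)\,dt.$$
By reversal, $\|RF\|_{L^1}\le\int\ell(-z)|F(z)|\,d\mu$, so $R:L^2(SM)\to L^1(SM)$ is bounded. As in the nontrapping case, invariance of $\mu$ shows that $\mathcal S_g$ is unitary for $\mu_\nu$, and gives Santaló's formula
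$$\int_{SM}F\,d\mu=\int_{\partial_-SM}RF\,d\mu_\nu.$$

**Lemma 2.4.** *The operators $I_0$ and $I_1$ are bounded from $L^2$ to $L^2(\partial_-SM,\mu_{\partial SM})$.*

*Proof.* We have $|I_0f|^2\le\ell\,R(|f|^2)$, and $\ell\le C(1+\ell)\langle v,\nu\rangle$ on $\partial_-SM$ by (C2). Santaló's formula and Lemma 2.3 give
$$\int_{\partial_-SM}|I_0f|^2d\mu_{\partial SM}\le C\int_{SM}\big(1+\ell(z)+\ell(-z)\big)|f(x)|^2d\mu\le C'\|f\|_{L^2}^2.$$
For 1-forms, use $|I_1a|\le I_0|a|$. ∎

## 3. The reconstruction formula

### 3.1. The error operator

For $f\in L^2(M)$, define the distribution
$$Wf=(X_\perp Rf)_0$$
on $M^\circ$. This is the operator of [PU1, GM]. We approximate it by truncating long geodesics. Fix a small $\epsilon>0$ and a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,\epsilon]$ and to $0$ on $[2\epsilon,\infty)$. For integers $n\ge0$, put
$$R_nF(z)=\int_0^{\ell(z)}\chi(t-n)F(\varphi_tz)\,dt,\qquad W_nf=(X_\perp R_nf)_0.$$

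**Proposition 3.1.** *The kernels of $W_n$ and $W$ are smooth on $M\times M$, and the former converge to the latter in $C^\infty(M\times M)$.*

*Proof.* It suffices to work on compact subsets of $M^\circ\times M^\circ$. Indeed, that result can then be applied to $M'$, whose kernels restrict to those of $M$ by (C3). By (2.2), $W_n=\frac1{2\pi}*dN_n$, where $N_nf=\pi_{1*}R_nf$.

*Short geodesics.* Write $b=tB(x,tv)$, where $B$ is the Jacobian of $\exp_x$. It is smooth and positive near the zero section of $TM$. Integrating the Jacobi equation twice gives
$$1-B(x,w)=|w|^2\int_0^1s(1-s)\,\kappa(\exp_xsw)\,B(x,sw)\,ds.$$
So if $y=\exp_x(tv)$ and $t=d(x,y)$ is small, then $1/b=1/t+t\,e(x,y)$, with $e$ smooth across the diagonal. Since $v^\flat=-d_xt$ and $d{\rm vol}(y)=b\,dt\,dv$, the kernel of $N_0$ is
$$\chi(t)\frac{v^\flat}{b}=d_x\Big(\int_t^\infty\chi(s)\frac{ds}s\Big)-\frac12\chi(t)\,e(x,y)\,d_x(t^2).$$
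The singularity in parentheses is logarithmic, so this holds as distributions. The first term is annihilated by $d_x$, and the second is smooth. Hence $W_0$ has a smooth kernel.

*Long geodesics.* Let $\chi_n(t)=\chi(t-n-1)-\chi(t-n)$. These are translates of one function, with supports in $[n+\epsilon,n+1+2\epsilon]$. Take a component of the kernel of $N_{n+1}-N_n$, regard it as a measure, and localize it to a product of two charts. Its Fourier transform has the form
$$\Phi_n(\xi,\eta)=\int_{\mathcal D}\chi_n(t)\,F_1(z)\,F_2(\varphi_tz)\,e^{-i(\xi\cdot x+\eta\cdot y)}\,d\mu\,dt,\qquad y=\gamma_z(t).$$
Here $F_1,F_2\in C_c^\infty(SM^\circ)$ are supported over the charts and do not depend on $n$.

Choose $Z$ equal to $\partial_{y_j}$ near the projection of ${\rm supp}\,F_2$. The field $\tilde Z$ of (2.8) does not move $x$, so it multiplies the exponential by $-i\eta_j$. Its transpose is
$$u\mapsto-\partial_t(\alpha u)-Y(\beta u)-q\beta u.$$
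Integrate by parts $k$ times. By Lemma 2.2, the amplitude becomes $\sum_{l\le k}\chi_n^{(l)}u_l$, where the $u_l\in\mathcal A$ do not depend on $n$. It is therefore bounded uniformly in $n$. By Lemma 2.3, its support has measure $O(e^{-cn})$. Thus
$$|\eta|^k|\Phi_n(\xi,\eta)|\le C_ke^{-cn}\qquad\text{for all }k\ge0.$$

Reversal turns $\Phi_n$ into an integral of the same form with $\xi$ and $\eta$ exchanged. So the same bound holds with $|\xi|^k$ in place of $|\eta|^k$. By Fourier inversion, the kernel of $N_{n+1}-N_n$ is smooth, and it is $O(e^{-cn})$ in every local $C^k$ norm.

Summing over $n$, we see that the kernels of $W_n$ converge in $C^\infty$. Their limit is the kernel of $W$, because $R_nf\to Rf$ in $L^1(SM)$. ∎

### 3.2. Proof of Theorem 1

Both sides of (1.1) are continuous from $L^2(M)$ to distributions, by Proposition 3.1 and Lemma 2.4. We may therefore assume $f\in C_c^\infty(M^\circ)$.

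For $F\in C_c^\infty(SM^\circ)$, the function $R_nF$ is smooth on $SM$ and bounded by $\ell\|F\|_\infty$. Moreover
$$XR_nF=-F-\int_0^\infty\chi'(t-n)\,F\circ\varphi_t\,dt.$$
Both $R_nF-RF$ and $XR_nF+F$ vanish where $\ell<n$. By dominated convergence,
$$R_nF\to RF\ \text{ in }L^2(SM)\text{ and }L^2(\partial SM),\qquad XR_nF\to-F\ \text{ in }L^2(SM).\tag{3.1}$$

For $\omega\in L^2(\partial SM)$, put $\omega^\sharp(z)=\omega(\varphi_{\ell(z)}z)$. Santaló's formula and $\ell\in L^2(\partial SM)$ give
$$\|\omega^\sharp\|_{L^1(SM)}\le C\|\omega\|_{L^2},\qquad \pi_{1*}\omega^\sharp=I_1^*\mathcal S_g^{-1}(\omega|_{\partial_+SM}).\tag{3.2}$$
For smooth $w$, the fundamental theorem of calculus reads
$$w=(w|_{\partial SM})^\sharp-RXw\quad\text{almost everywhere}.\tag{3.3}$$

Let $u_n$ and $u$ be the parts of $R_nf$ and $Rf$ that are odd in $v$. Since $X$ and $X_\perp$ reverse parity, $Xu_n\to-f$ in $L^2$ and $(X_\perp u_n)_0=W_nf$. Since $Rf$ vanishes on $\partial_+SM$, we have $u|_{\partial SM}=\frac12I_0^{\rm od}f$.

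Apply (2.3) to the odd functions $u_n$ and $Hu_n$. As $H^2u_n=-u_n$ and $H$ annihilates functions on $M$, we obtain the $L^2$ limits
$$XHu_n=HXu_n-W_nf\to-Wf,\qquad (X_\perp Hu_n)_0=HXHu_n+Xu_n\to-f.$$
The second limit shows that $(X_\perp Hu)_0=-f$ as distributions. The first lets us pass to the limit in (3.3) for $w=Hu_n$, in $L^1(SM)$:
$$Hu=\tfrac12(HI_0^{\rm od}f)^\sharp+RWf.$$
Applying $(X_\perp\,\cdot\,)_0$ and using (2.2) and (3.2), we find
$$-f=\frac1{4\pi}*d\,I_1^*\mathcal S_g^{-1}(HI_0^{\rm od}f)|_{\partial_+SM}+W^2f.$$
This is (1.1). ∎

**Remark 2.** The formula of [GM] for co-exact 1-forms follows in the same way. For $h\in C_c^\infty(M^\circ)$, integration by parts and reversal give
$$W_n^*h=(R_nX_\perp h)_0,\qquad W^*h=(RX_\perp h)_0.\tag{3.4}$$
Let $w_n$ be the even part of $R_nX_\perp h$. By (2.3), (3.1), Proposition 3.1 and $HX_\perp h=-Xh$, we have $XHw_n\to Xh-X_\perp W^*h$ in $L^2$. Pass to the limit in (3.3) for $Hw_n$ and average over the fibers:
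$$h+(RX_\perp W^*h)_0=-\frac1{4\pi}I_0^*\mathcal S_g^{-1}\big(HI_1^{\rm ev}(*dh)\big)\big|_{\partial_+SM}.$$
Here $I_1^{\rm ev}$ denotes the even extension. The identity extends to $h\in H_0^1(M)$ by density. Its second term is written $(W^*)^2h$ in [GM]. We keep it explicit because $W^*h$ need not vanish on $\partial M$.

### 3.3. Size of the error in negative curvature

Let $h\in C_c^\infty(M^\circ)$. By (2.5), $(X_\perp h)\circ\varphi_t=-Y(h\circ\varphi_t)$. Integrating by parts in (3.4) gives
$$W^*h(x)=\frac1{2\pi}\int_0^\infty\!\!\int_{S_xM}q(z,t)\,h(\gamma_z(t))\,dv\,dt.\tag{3.5}$$
In constant curvature $q=0$, so $W=0$. In general we follow [GM] in dominating the error by the operator $Qh=(Rh)_0$ and comparing with the hyperbolic plane. A weighted Schur test replaces their representation-theoretic computation.

*Proof of Theorem 2.* By scaling, assume $\kappa_0=1$. Sturm comparison gives $r\ge\lambda_2$ and $b\ge\sinh(\lambda_2t)/\lambda_2$. Both $b^3Yr=bV\dot b-\dot bVb$ and $bq=-Vb/b$ tend to $0$ with $t$. So (2.6) and (2.7), with $\epsilon\to0$, yield
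$$|Yr|\le\frac{\|d\kappa\|_\infty}{3\lambda_2},\qquad |q|\le\frac{\|d\kappa\|_\infty}{3\lambda_2^2}.$$
By (3.5), it remains to prove $\|Q\|_{L^2\to L^2}\le\lambda_2\lambda_1^{-2}\mathcal J$.

Identify the universal cover $(\tilde M,g_0)$ with a convex subset of $\mathbb H^2$. By [Su, §2], there is a positive function $\psi$ on $\mathbb H^2$, invariant under the deck group, with $-{\rm div}\nabla\psi=s(1-s)\psi$. Its mean over the circle of radius $t$ about $x$ is $P_{-s}(\cosh t)\psi(x)$. Since $P_{-s}(\cosh t)=O((1+t)e^{(s-1)t})$, the integral $\mathcal J$ is finite.

By the Cartan–Hadamard theorem, the $g$-polar coordinates at $x$ cover $\tilde M$ once. In these coordinates $t\ge\lambda_1d_{\mathbb H^2}(x,y)$. Also $d{\rm vol}_g\le\lambda_1^{-2}d{\rm vol}_{\mathbb H^2}$. Therefore
$$Q\psi(x)=\frac1{2\pi}\int_{\tilde M}\frac\psi b\,d{\rm vol}_g\le\frac{\lambda_2}{2\pi\lambda_1^2}\int_{\mathbb H^2}\frac{\psi(y)\,d{\rm vol}_{\mathbb H^2}(y)}{\sinh(\lambda_1\lambda_2d_{\mathbb H^2}(x,y))}=\frac{\lambda_2\mathcal J}{\lambda_1^2}\,\psi(x).$$
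The kernel of $Q$ is nonnegative, and it is symmetric by reversal. Schur's test with weight $\psi$ completes the proof. ∎
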